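\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\p}{\mathbb{P}^2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\compl}{\p \setminus}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemme}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{dfn}[equation]{Definition}

\begin{document}
\title{A short proof that distinct unicuspidal curves can have the same complement.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Yoshihara conjectured in 1984 that an irreducible plane curve is determined, up to projective equivalence, by its complement. P. Costa found unicuspidal counterexamples of degree $4n+1$ for every $n\ge 2$. We give a short proof of his theorem, valid in every characteristic. Three polynomial identities provide generators for the ring of the complement in which the parameter of the curve no longer appears. The parameter is then recovered from the embedded curve, because the units on the affine line are constant.
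\end{abstract}
\maketitle

\section{The conjecture.}

Throughout, $\K$ is any field and $\Kb$ is an algebraic closure. Two curves in $\p$ are \emph{projectively equivalent} if an automorphism of $\p$ maps one onto the other.

\begin{conj}[\cite{Yos84}]
Over an algebraically closed field of characteristic zero, two irreducible curves $C,D\subset\p$ with $\compl C\simeq\compl D$ are projectively equivalent.
\end{conj}

\begin{dfn}
A curve $C\subset \p$ is of \textbf{type I} if removing one point from it leaves a curve isomorphic to $\A^1$.
\end{dfn}

A singular curve of type I is rational and unicuspidal. Yoshihara proved the conjecture when $C\setminus L\simeq\A^1$ for some line $L$. The first counterexamples, due to J. Blanc \cite{Bla09}, have degree $39$ and are not of type I. P. Costa \cite{Cos12} then obtained counterexamples of type I and of degree $4n+1$ for all $n\ge2$, by following a tower of $2n+4$ blow-ups in local charts.

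The closest earlier work, and the simplest proof of Costa's theorem that we know, is the appendix of Blanc, Furter and Hemmig \cite{BFH19}. They found explicit equations for the curves and showed that they come in families indexed by $\K^*$. Like Costa, they obtain the isomorphism by composing three birational maps, so they have to prove that the composition extends across a conic. To distinguish the curves, they work out how the automorphisms of this conic act on the equations.

We keep their equations, up to the position of the parameter, and the easy Lemma~\ref{curve} is theirs. What is new is the treatment of the two substantial steps. In Section 2 we compute the ring of the complement and find that it does not depend on the parameter, so there is no map to compose or to extend. In Section 3 we read the parameter off the curve, as the constant value of a rational function. The proof uses no blow-up and no result from the papers cited. Section 4 checks that Costa's own pairs are among ours.

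Some of the ingredients have appeared elsewhere. The identities \eqref{id} amount to completing the square in a binary quadratic form, and the first one has the shape of K. Tono's equations for unicuspidal curves \cite{Ton01}. Discarding multiples of $w^n$, as we do in Lemma~\ref{iso}, is a standard step for Danielewski surfaces (see \cite{DP09}). These surfaces were applied to complements of projective hypersurfaces, in dimension at least $3$, in \cite{BPV23}.

\section{The construction.}

Let $Q\subset\p$ be the conic $xz=y^2$, let $L$ be the line $z=0$, and let $p=(0:0:1)$. Fix an integer $n\ge2$ and a polynomial
\[
\Phi(X,W)=c_0X^{2n}+c_1X^{2n-2}W+\dots+c_nW^n\in\K[X,W],\qquad c_0c_1\neq0 .
\]
For $\lambda\in\K^*$, define homogeneous elements of $\K[x,y,z]$ by
\begin{gather*}
w=(xz-y^2)/\lambda,\qquad P=\Phi(x,w),\qquad g=xP+yw^n,\qquad h=yP+zw^n,\\
F=gP+hw^n=xP^2+2yPw^n+zw^{2n}.
\end{gather*}
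Their degrees are $2$, $2n$, $2n+1$, $2n+1$ and $4n+1$. We add an index $\lambda$ when two values of the parameter are compared, and we call $C_\lambda$ the curve $F=0$.

On expanding, $xF-g^2$, $yF-gh$ and $zF-h^2$ are the products of $xz-y^2$ with $w^{2n}$, $-Pw^n$ and $P^2$ respectively. Hence
\begin{equation}\label{id}
xF=g^2+\lambda w^{2n+1},\qquad yF=gh-\lambda w^{n+1}P,\qquad zF=h^2+\lambda wP^2 .
\end{equation}

\begin{lemme}\label{curve}
The polynomial $F$ is irreducible over $\Kb$. The curve $C_\lambda$ meets $Q$ only at $p$, is singular at $p$, and satisfies $C_\lambda\setminus\{p\}\simeq\A^1$.
\end{lemme}

\begin{proof}
Since $F\equiv c_0^2x^{4n+1}\pmod w$, we have $C_\lambda\cap Q=\{x=w=0\}=\{p\}$. Put $\tau=P/w^n$, which has degree $0$. The substitution
\[
\theta(x,y,z)=(x,\ y+\tau x,\ z+2\tau y+\tau^2x)
\]
preserves $x$ and $w$, hence $\tau$. It therefore defines an automorphism of $\compl Q$, whose inverse is obtained by changing $\tau$ into $-\tau$. Its last coordinate is $F/w^{2n}$, so it maps the subscheme $F=0$ of $\compl Q$ isomorphically onto $L\setminus Q\simeq\A^1$. As $w$ does not divide $F$, this also shows that $F$ is irreducible over $\Kb$. Finally, $F$ lies in the ideal $(P,w)^2$, and $P$ and $w$ vanish at $p$, so $p$ is singular.
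\end{proof}

\begin{lemme}\label{iso}
The surfaces $\compl C_\lambda$, for $\lambda\in\K^*$, are all isomorphic over $\K$.
\end{lemme}

\begin{proof}
The surface $\compl C_\lambda$ is affine, and its ring is the part of degree $0$ of $R=\K[x,y,z,F^{-1}]$. Consider the subring $B=\K[w,g,F,F^{-1}]$. The first identity of \eqref{id} gives $x\in B$, hence $P\in B$, and the other two then give $y,z\in B[h]$. Thus
\[
R=B[h],\qquad\text{where}\quad h=\frac{F-g\,\Phi(x,w)}{w^n}.
\]
In particular $w,g,F$ generate the field $\K(x,y,z)$, so they are algebraically independent.

The first identity also says that $x\equiv g^2/F$ modulo $w^nB$. Replacing $x$ by $g^2/F$ in the formula for $h$ therefore changes $h$ by an element of $B$, and we get
\begin{equation}\label{ring}
R=\K\left[w,\ g,\ F,\ F^{-1},\ \frac{F-g\,\Phi(g^2/F,\,w)}{w^n}\right].
\end{equation}
This expression in $w,g,F$ does not involve $\lambda$. So for $\lambda,\mu\in\K^*$, the $\K$-automorphism of $\K(x,y,z)$ defined by $(w_\lambda,g_\lambda,F_\lambda)\mapsto(w_\mu,g_\mu,F_\mu)$ maps $R_\lambda$ onto $R_\mu$. It preserves the degrees of the five homogeneous generators in \eqref{ring}, hence it identifies the parts of degree $0$.
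\end{proof}

\section{The counterexample.}

It remains to tell the curves apart.

\begin{lemme}\label{unit}
Let $G,G'\in\Kb[x,y,z]$ be homogeneous of the same degree, at most $4n$. If neither has a zero on $C_\lambda\setminus\{p\}$, then $G'=bG$ for some $b\in\Kb^*$.
\end{lemme}

\begin{proof}
The function $G'/G$ is a unit on $C_\lambda\setminus\{p\}\simeq\A^1$, so it is a constant $b\neq0$ there. Then $F$ divides $G'-bG$, which must be zero since $\deg F=4n+1$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge2$. The curves $C_\lambda$, for $\lambda\in\K^*$, are geometrically irreducible unicuspidal curves of type I and of degree $4n+1$. Their complements are all isomorphic, but for $\lambda\neq\mu$ the curves $C_\lambda$ and $C_\mu$ are not projectively equivalent, even over $\Kb$.
\end{thm}

\begin{proof}
By Lemmas \ref{curve} and \ref{iso}, only the last assertion needs a proof. Suppose that $\alpha\in\mathrm{GL}_3(\Kb)$ maps $C_\lambda$ onto $C_\mu$. It fixes $p$, the only singular point of either curve. Put $w=w_\lambda$, $g=g_\lambda$, $w'=w_\mu\circ\alpha$ and $g'=g_\mu\circ\alpha$. By \eqref{id},
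\begin{equation}\label{value}
g^2=-\lambda w^{2n+1}\quad\text{and}\quad (g')^2=-\mu (w')^{2n+1}\qquad\text{on } C_\lambda .
\end{equation}
By Lemma~\ref{curve}, $w$ and $w'$ have no zero on $C_\lambda\setminus\{p\}$, and by \eqref{value} the same holds for $g$ and $g'$. Lemma~\ref{unit} gives $w'=bw$ and $g'=dg$ with $b,d\in\Kb^*$.

In particular $\alpha$ preserves $Q$, hence also its tangent line $x=0$ at $p$. Multiplying $\alpha$ by a scalar, we may assume that $x\circ\alpha=x$. Since $n\ge2$, the definitions of $g_\lambda$ and $g_\mu$ give
\[
g\equiv c_0x^{2n+1}+c_1x^{2n-1}w,\qquad g'\equiv c_0x^{2n+1}+bc_1x^{2n-1}w\pmod{w^2}.
\]
Recall that $c_0c_1\ne0$ and that $w$ divides no power of $x$. Reducing $g'=dg$ modulo $w$ gives $d=1$, and reducing it modulo $w^2$ then gives $b=1$. So $g'=g$ and $w'=w$, and \eqref{value} yields $\lambda=\mu$.
\end{proof}

\section{Conclusion.}

Theorem~\ref{main} gives counterexamples in every degree $4n+1\ge9$ as soon as $\K$ has an element $\lambda\neq0,1$, which the construction of \cite{Cos12} also requires. For instance, $\Phi=X^4+X^2W$ gives the curves
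\[
x^5(x^2+w)^2+2x^2yw^2(x^2+w)+zw^4=0,\qquad w=(xz-y^2)/\lambda,
\]
of degree $9$. Over an algebraically closed field, M. Hemmig \cite[Theorems 2 and 3]{Hem19} has shown that there is no unicuspidal counterexample of smaller degree, and that the smallest degree of an arbitrary counterexample is $8$.

We end by checking that the pairs $(C,D)$ of \cite{Cos12} are pairs $(C_1,C_\lambda)$, up to projective equivalence. This only translates his notation into ours, and plays no part in the proof above. In the charts of \cite[\S3.1]{Cos12}, the last exceptional curves of his two towers are $E_1$ and $E_\lambda$, where $E_\lambda$ denotes the curve $s=0$ in the chart
\[
(s,t)\mapsto(v^2+\lambda sv^4:v:1),\qquad v=s^n\bigl(A(s)+s^nt\bigr),
\]
and $A=1+s+\cdots$ is his polynomial $P_n$. (His second parameter $\mu$ acts by a diagonal automorphism preserving $Q$ and $L$, so it can be taken equal to $1$.) His curves are the images of $L$ under automorphisms of $\compl Q$ sending $E_1$, respectively $E_\lambda$, onto $Q$. Two choices of such an automorphism differ by a birational map of $\p$ which contracts no curve, that is, by a linear map.

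Define the $c_i$ by $(c_0+c_1s+\dots+c_ns^n)A\equiv1\pmod{s^{n+1}}$, so that $c_0=1$ and $c_1=-1$. In the chart above, $x^2/w=(1+\lambda sv^2)^2/s$. Hence $s^n\tau\equiv\sum c_is^i$ and $\tau v\equiv1+ts^n$ modulo $s^{n+1}$. Along $s=0$ we thus have $w/x^2=0$ and $(y-\tau x)/x=-t$. So $\theta^{-1}$ sends the point $(0,t)$ of $E_\lambda$ to $(1:-t:t^2)$, and it maps $E_\lambda$ onto $Q$. Since it maps $L$ onto $C_\lambda$, the claim follows.

\end{document}
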